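\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=cyan,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Loss of stationarity for Yang-Mills connections through a single bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Han, Li and Wen that a weak limit of stationary $SO(15)$ Yang-Mills connections on $B^5$ can fail to be stationary. Our example has a single bubble and is balanced by the intermediate value theorem. All the Sobolev bounds and convergence statements follow from one pointwise comparison with the Poisson kernel of the ball, without any change of gauge.
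\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a metric connection on a vector bundle over a Riemannian manifold $(M^n,g)$, and let $F_A$ be its curvature. The Yang-Mills equation $\delta^AF_A=0$ is the Euler-Lagrange equation of
\begin{align*}
\operatorname{YM}(A)=\frac12\int_M|F_A|^2dV_g.
\end{align*}
A weak solution is stationary when it is also critical for deformations of the domain; see Definition \ref{def:stationary}.

A sequence of solutions with bounded energy may lose energy in the limit. Tian \cite{Tian} showed that, for smooth solutions, the lost energy lies on an $(n-4)$-rectifiable set. Its density is a sum of energies of Yang-Mills connections on $S^4$. This is due to Rivi\`ere \cite{Riviere}, under an extra hypothesis when $n>4$, and to Naber and Valtorta \cite{NV} in general.

Stationarity can be lost along with the energy. Ding, Li and Li \cite{DLL} discovered this for harmonic maps, using cones over bubbling harmonic spheres, and Li and Wang \cite{LW} recently showed that it can happen even for tangent maps. For connections it is the following theorem of Han, Li and Wen, of which we give a simpler proof.

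\begin{theorem}[{\cite[Theorem 1.1]{HLW}}]\label{thm:main}
The trivial bundle $B^5\times\mathbb{R}^{15}$ carries weak Yang-Mills $SO(15)$-connections $A_k$, $k\ge1$, and $A_\infty$, all of class $W^{1,2}(B^5)\cap L^4(B^5)$ and smooth on $B^5\setminus\{0\}$, with the following properties in the standard trivialization.
\begin{enumerate}
\item[(i)] The sequence $A_k$ is bounded in $W^{1,2}(B^5)\cap L^4(B^5)$.
\item[(ii)] $A_k\to A_\infty$ in $L^2(B^5)$, $A_k\rightharpoonup A_\infty$ in $W^{1,2}(B^5)$, and $F_{A_k}\rightharpoonup F_{A_\infty}$ in $L^2(B^5)$.
\item[(iii)] Stationarity holds for every $A_k$ and fails for $A_\infty$.
\end{enumerate}
\end{theorem}

As in \cite{HLW}, our connections are singular at the origin, so we make no claim about limits of everywhere smooth solutions.

Let $\pi(y)=y/|y|$. We keep the framework of \cite{DLL,HLW}: the cone $\pi^*b$ over a Yang-Mills connection $b$ on $S^4$ is stationary exactly when the first moment of $|F_b|^2$ vanishes. The model connection $a$, its concentration by conformal maps, and the use of direct sums to cancel moments also come from \cite{HLW}. No result of these papers is assumed, and the argument is simpler in three places.

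First, the Sobolev bounds in \cite{HLW} rest on a gauge transformation of $a$, decay and scaling estimates in a stereographic chart, and their transfer from $\mathbb{R}^4$ to $S^4$ and then to $B^5$. The convergence of the curvatures is a separate computation. We leave $a$ in its original gauge and pull it back by an inversion centered at an interior point $te$ of the ball, where $e\in S^4$. For the resulting connection $a_t$, the chain rule gives
\begin{align*}
\big(|\pi^*a_t|^4+|\nabla\pi^*a_t|^2\big)(rx)\le\frac{C}{r^4}\,\frac{1-t^2}{|x-te|^5},\qquad x\in S^4.
\end{align*}
The last factor is the Poisson kernel. Its integral is independent of $t$, and it tends to zero almost everywhere as $t\to1$. This yields both (i) and (ii).

Second, \cite{HLW} balances a fixed connection against two bubbles at moving points, which are located using an integral formula for the moment and its monotonicity. We balance one bubble against two nonconcentrating summands, taking $a_s\oplus a_s\oplus a_t$ with $t\to1$. For this the moment need only be continuous, with known limits at $t=\pm1$, and we never compute the energy density of $a_t$. Centering a measure by a conformal map is an idea of Hersch \cite{Hersch}.

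Third, we deduce both the weak equation and the moment criterion from the fact that $\langle F_{\pi^*b},d^{\pi^*b}\varphi\rangle$ has mean zero on every sphere about the origin, for every $1$-form $\varphi$. No cut-off functions or warped product formulas are needed. The moment then appears as a boundary term, as it does for harmonic maps; see for instance \cite[Section 2]{LW}.

\section{Preliminaries}

All bundles are trivial, and we identify a connection $d+A$ with the $\mathfrak{so}(N)$-valued $1$-form $A$, so that $F_A=dA+A\wedge A$. We use the inner product $\operatorname{Tr}(\xi^T\eta)$ on matrices, and $\langle\omega,\omega'\rangle=\frac12\sum_{i,l}\langle\omega_{il},\omega'_{il}\rangle$ on $2$-forms written in an orthonormal frame. On $\mathbb{R}^5$, the symbol $\nabla$ denotes the componentwise derivative and $\nabla^A$ the covariant one. The volume measure of $S^4$ is $d\Theta$.

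For a vector field $X$ on $B^5$ and $F=F_A$, put
\begin{align*}
S_A(X)=|F|^2\operatorname{div}X-2\sum_{i,j,l}\langle F_{il},F_{jl}\rangle\,\partial_iX^j.
\end{align*}

\begin{definition}[\cite{Tian,HLW}]\label{def:stationary}
A connection $A\in W^{1,2}(B^5)\cap L^4(B^5)$ is \emph{weak Yang-Mills} if $\int_{B^5}\langle F_A,d^A\varphi\rangle\,dV=0$ for all smooth compactly supported $\mathfrak{so}(N)$-valued $1$-forms $\varphi$. It is \emph{stationary} if, in addition, $\int_{B^5}S_A(X)\,dV=0$ for all $X\in C_c^\infty(B^5,\mathbb{R}^5)$.
\end{definition}

Wherever $A$ is smooth, the two integrands are related by the classical identity
\begin{align}\label{eq:stress}
S_A(X)=\operatorname{div}(|F|^2X)-2\langle F,d^A(i_XF)\rangle.
\end{align}
Indeed, $(i_XF)_l=\sum_jX^jF_{jl}$, so the Bianchi identity gives
\begin{align*}
(d^Ai_XF)_{il}=\sum_j\big(X^j\nabla^A_jF_{il}+F_{jl}\,\partial_iX^j-F_{ji}\,\partial_lX^j\big).
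\end{align*}
Pairing with $F_{il}$ and summing, we get $2\langle F,d^Ai_XF\rangle=X(|F|^2)+2\sum_{i,j,l}\langle F_{il},F_{jl}\rangle\partial_iX^j$, which is \eqref{eq:stress}.

We also use two standard properties of smooth Yang-Mills connections $b,c$ on $S^4$. The block sum $b\oplus c$ is Yang-Mills, and $|F_{b\oplus c}|^2=|F_b|^2+|F_c|^2$. If $u$ is a conformal diffeomorphism of $S^4$, then $u^*b$ is Yang-Mills, and $u$ pushes the measure $|F_{u^*b}|^2d\Theta$ forward to $|F_b|^2d\Theta$. The second property expresses the conformal invariance of the $L^2$ pairing of $2$-forms in dimension four.

\section{Stationarity of radial pullbacks}

In this section we give a short proof of the criterion \cite[Proposition 3.1]{HLW}. Define the moment of a connection $b$ on $S^4$ by
\begin{align*}
\mathcal{M}(b)=\int_{S^4}x\,|F_b|^2d\Theta\in\mathbb{R}^5.
\end{align*}

\begin{proposition}\label{prop:cone}
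Let $b$ be a smooth Yang-Mills connection on $S^4\times\mathbb{R}^N$. Then $A=\pi^*b$ belongs to $W^{1,2}(B^5)\cap L^4(B^5)$ and is weak Yang-Mills. It is stationary precisely when $\mathcal{M}(b)=0$.
\end{proposition}

\begin{proof}
The coefficients of $A$ are smooth off the origin and homogeneous of degree $-1$. Hence $|A|^4+|\nabla A|^2=O(|y|^{-4})$ is integrable on $B^5$. The classical derivatives are also weak derivatives, because the boundary terms on $\{|y|=\epsilon\}$ are $O(\epsilon^3)$.

The map $\iota_r(x)=rx$, $x\in S^4$, stretches lengths by $r$ and satisfies $\iota_r^*A=b$. Since $F_A=\pi^*F_b$ has no radial component, $\langle F_A,\omega\rangle(rx)=r^{-4}\langle F_b,\iota_r^*\omega\rangle(x)$ for every $2$-form $\omega$. Thus, for every smooth $\mathfrak{so}(N)$-valued $1$-form $\varphi$ on $B^5\setminus\{0\}$ and every $r\in(0,1)$, the Yang-Mills equation for $b$ gives
\begin{align}\label{eq:slice}
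\int_{\{|y|=r\}}\langle F_A,d^A\varphi\rangle\,d\mathcal{H}^4=\int_{S^4}\langle F_b,d^b(\iota_r^*\varphi)\rangle\,d\Theta=0.
\end{align}
Taking $\varphi$ to be a test form on $B^5$ and integrating in $r$ shows that $A$ is weak Yang-Mills.

Now let $X\in C_c^\infty(B^5,\mathbb{R}^5)$ and integrate \eqref{eq:stress} over $\{\epsilon<|y|<1\}$. The last term contributes nothing, by \eqref{eq:slice} with $\varphi=i_XF_A$. The divergence theorem then gives
\begin{align*}
\int_{B^5}S_A(X)\,dV=-\lim_{\epsilon\to0}\int_{S^4}\big(X(\epsilon x)\cdot x\big)|F_b|^2d\Theta=-X(0)\cdot\mathcal{M}(b).
\end{align*}
This vanishes for all $X$ if and only if $\mathcal{M}(b)=0$.
\end{proof}

\section{The construction of a stationary sequence with a single bubble}

In this section we prove Theorem \ref{thm:main}. Points of $\mathbb{R}^5$ are column vectors. We start from the connection used in \cite{HLW}, which is the familiar tangent connection of the sphere (compare \cite{BL}) with a trivial line added.

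\begin{lemma}\label{lem:a}
The connection $a=x\,dx^T-dx\,x^T$ on $S^4\times\mathbb{R}^5$ is Yang-Mills, and $|F_a|$ is a positive constant.
\end{lemma}

\begin{proof}
For tangent fields $X,Y$ we have $(d+a)_Xx=0$, and $(d+a)_XY=d_XY+(X\cdot Y)x$ is the tangential part of $d_XY$. So $d+a$ is the sum of the Levi-Civita connection on $TS^4$ and the flat connection on the normal line. The curvature tensor of the round sphere is nonzero and parallel. Hence so is $F_a$, and both claims follow.
\end{proof}

Fix $e\in S^4$. For $-1<t<1$, write
\begin{align}\label{eq:u}
u_t(x)=p-\kappa\,\frac{x-p}{\rho^2},\qquad\text{where}\quad p=te,\quad\kappa=1-|p|^2,\quad\rho=|x-p|.
\end{align}
This is an inversion centered at $p$ followed by the point reflection in $p$, so it is a conformal involution of $\mathbb{R}^5\setminus\{p\}$. It preserves $S^4$: if $|x|=1$, then $\kappa=\rho^2+2p\cdot(x-p)$, and therefore
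\begin{align*}
|u_t(x)|^2=|p|^2+\frac{\kappa}{\rho^2}\big(\kappa-2p\cdot(x-p)\big)=|p|^2+\kappa=1.
\end{align*}
Geometrically, $u_t$ exchanges the two ends of each chord through $p$. It follows that
\begin{align*}
a_t=(u_t|_{S^4})^*a
\end{align*}
is a smooth Yang-Mills connection on $S^4\times\mathbb{R}^5$. Let $C_0=\int_{S^4}|F_a|^2d\Theta>0$.

\begin{lemma}\label{lem:moment}
There is a continuous function $m:[-1,1]\to[-1,1]$ with $m(\pm1)=\pm1$ such that $\mathcal{M}(a_t)=C_0\,m(t)\,e$ for $-1<t<1$.
\end{lemma}

\begin{proof}
By conformal invariance and $u_t^{-1}=u_t$, we have $\mathcal{M}(a_t)=\int_{S^4}u_t\,|F_a|^2d\Theta$. By Lemma \ref{lem:a}, this is $C_0$ times the mean value of $u_t$ on $S^4$. Since $|u_t|=1$ on $S^4$ and $u_t$ commutes with the rotations fixing $e$, the mean value has the form $m(t)e$ with $|m(t)|\le1$. By \eqref{eq:u}, $u_t(x)$ is continuous in $t$, and it tends to $\pm e$ as $t\to\pm1$ whenever $x\ne\pm e$. The lemma follows by dominated convergence.
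\end{proof}

\begin{lemma}\label{lem:poisson}
There is an absolute constant $C$ such that, for $-1<t<1$, $0<r<1$ and $x\in S^4$,
\begin{align}\label{eq:poisson}
\big(|\pi^*a_t|^4+|\nabla\pi^*a_t|^2\big)(rx)\le\frac{C}{r^4}\,\frac{1-t^2}{|x-te|^5}.
\end{align}
Consequently, the family $\{\pi^*a_t\}_{-1<t<1}$ is bounded in $W^{1,2}(B^5)\cap L^4(B^5)$.
\end{lemma}

\begin{proof}
Put $U=u_t\circ\pi$. Then $|U|=1$ and $\pi^*a_t=U\,dU^T-dU\,U^T$, so
\begin{align*}
|\pi^*a_t|^2+|\nabla\pi^*a_t|\le C\big(|\nabla U|^2+|\nabla^2U|\big).
\end{align*}
The maps $z\mapsto z/|z|^2$ and $\pi$ are homogeneous of degrees $-1$ and $0$. Hence $|\nabla^ju_t(x)|\le C\kappa\rho^{-1-j}$ and $|\nabla^j\pi(rx)|\le Cr^{-j}$ for $j=1,2$. On $S^4$ we have $1-|t|\le\rho\le2$, and in particular $\kappa\le2\rho$. The chain rule now gives, at $rx$,
\begin{align*}
|\nabla U|^2+|\nabla^2U|\le\frac C{r^2}\Big(\frac{\kappa^2}{\rho^4}+\frac\kappa{\rho^3}+\frac\kappa{\rho^2}\Big)\le\frac{5C}{r^2}\,\frac{\kappa}{\rho^3}.
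\end{align*}
Squaring and using $\kappa^2\rho^{-6}\le2\kappa\rho^{-5}$ proves \eqref{eq:poisson}.

Poisson's formula for the constant harmonic function $1$ on $B^5$ reads
\begin{align*}
\int_{S^4}\frac{1-t^2}{|x-te|^5}\,d\Theta=|S^4|.
\end{align*}
As $dV=r^4dr\,d\Theta$, the right side of \eqref{eq:poisson} has integral $C|S^4|$ over $B^5$ for every $t$. This bounds $\nabla\pi^*a_t$ in $L^2$, and $\pi^*a_t$ in $L^4$ and hence in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $t_k\in(0,1)$ with $t_k\to1$. By Lemma \ref{lem:moment} and the intermediate value theorem, there are $s_k\in(-1,1)$ with
\begin{align*}
m(s_k)=-\tfrac12m(t_k).
\end{align*}
Pass to a subsequence along which $s_k\to s\in[-1,1]$. Then $m(s)=-\frac12$, so $s\ne\pm1$. On $B^5\times(\mathbb{R}^5\oplus\mathbb{R}^5\oplus\mathbb{R}^5)$, set
\begin{align*}
A_k=\pi^*(a_{s_k}\oplus a_{s_k}\oplus a_{t_k}),\qquad A_\infty=\pi^*(a_s\oplus a_s\oplus0).
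\end{align*}
These connections are smooth off the origin. By Proposition \ref{prop:cone}, they lie in $W^{1,2}(B^5)\cap L^4(B^5)$ and are weak Yang-Mills. The same proposition gives (iii), because
\begin{align*}
\mathcal{M}(a_{s_k}\oplus a_{s_k}\oplus a_{t_k})=C_0\big(2m(s_k)+m(t_k)\big)e=0,\qquad\mathcal{M}(a_s\oplus a_s\oplus0)=-C_0e\ne0.
\end{align*}
Lemma \ref{lem:poisson} gives (i), and hence also a uniform $L^2$ bound for $F_{A_k}=dA_k+A_k\wedge A_k$.

It remains to prove (ii). The form $\pi^*a_t$ is jointly smooth on $(-1,1)\times(B^5\setminus\{0\})$, so $\pi^*a_{s_k}$ and its first derivatives converge to those of $\pi^*a_s$ away from the origin. By \eqref{eq:poisson}, $\pi^*a_{t_k}$ and its first derivatives tend to zero at every point off the radius $L=\{re:0\le r<1\}$. Thus $A_k$, $\nabla A_k$ and $F_{A_k}$ converge almost everywhere to $A_\infty$, $\nabla A_\infty$ and $F_{A_\infty}$. A bounded sequence in $L^2$ that converges almost everywhere converges weakly to the same limit. This proves both weak convergence statements, and Rellich's theorem gives $A_k\to A_\infty$ in $L^2(B^5)$.
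\end{proof}

We close with two remarks, which the proof above does not use.

\begin{remark}
The energy is lost along the single radius $L$. Indeed, for $f\in C_c(B^5)$, conformal invariance and dominated convergence give
\begin{align*}
\int_{B^5}f\,|F_{\pi^*a_t}|^2dV=\int_0^1\!\!\int_{S^4}f(ru_t(x))\,|F_a|^2d\Theta\,dr\longrightarrow C_0\int_0^1f(re)\,dr\qquad\text{as }t\to1.
\end{align*}
The middle expression is continuous at $t=s$, so the other two summands lose no energy. The defect measure of $|F_{A_k}|^2dV$ is therefore $C_0\mathcal{H}^1\lfloor L$.
\end{remark}

\begin{remark}
The symmetry of $a$ is only a convenience. Let $b$ and $c$ be any smooth Yang-Mills connections on trivial bundles over $S^4$ with $0<E_b<E_c$, where $E_b=\int_{S^4}|F_b|^2d\Theta$. Write $v_p$ for the map \eqref{eq:u} with an arbitrary center $p\in B^5$. The proof of Lemma \ref{lem:poisson} applies to $v_p^*b$ and $v_p^*c$, with $C$ depending on $b$ and $c$, because these forms extend smoothly to $\mathbb{R}^5$. As in Lemma \ref{lem:moment}, the map
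\begin{align*}
p\mapsto\frac{\mathcal{M}(v_p^*c)}{E_c}=\frac1{E_c}\int_{S^4}v_p\,|F_c|^2d\Theta
\end{align*}
extends to a continuous self-map of the closed ball that is the identity on $S^4$. By the no-retraction theorem it is onto; this is Hersch's argument \cite{Hersch}. We may therefore choose $q_k$ with $\mathcal{M}(v_{q_k}^*c)=-\mathcal{M}(u_{t_k}^*b)$, and $E_b<E_c$ keeps the points $q_k$ in a compact subset of $B^5$. The proof above then applies to a subsequence of $\pi^*(v_{q_k}^*c\oplus u_{t_k}^*b)$, whose limit is a cone with moment $-E_be\ne0$.

Our example is the case $b=a$, $c=a\oplus a$. For another, Sibner, Sibner and Uhlenbeck \cite{SSU} proved that the trivial $SU(2)$-bundle over $S^4$ carries a smooth nonflat Yang-Mills connection. Let $b$ and $c$ be the connections it induces through the standard representation on $\mathbb{R}^4$ and the adjoint representation on $\mathbb{R}^3$. The element $\operatorname{diag}(i,-i)$ has squared norms $4$ and $8$ in these representations, so $E_c=2E_b$. After adding flat summands, Theorem \ref{thm:main} holds with $15$ replaced by any $N\ge7$.
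\end{remark}

\end{document}
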